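\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}

\begin{document}

\title[$L_h^2$-domains of holomorphy]{$L_h^2$-domains of holomorphy among unbounded Hartogs domains: a one-variable proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Pflug--Zwonek characterization of $L_h^2$-domains of holomorphy among Hartogs domains in $\C^2$ is proved by solving two $\bar\partial$-equations in the plane, without an $L^2$ extension theorem.
\end{abstract}

\subjclass[2020]{32D05, 32W05}
\maketitle

Among bounded pseudoconvex domains, the $L_h^2$-domains of holomorphy can be recognized from the size of the complement.

\begin{theorem}[see \cite{PZ1}]
A bounded pseudoconvex domain $\Omega\subset\C^n$ is an $L_h^2$-domain of holomorphy exactly when no non-empty set of the form $U\setminus\Omega$, with $U$ open, is pluripolar.
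\end{theorem}

Boundedness matters here. The product of $\C$ and the unit disc $\D$ has a large complement but carries no non-zero square integrable holomorphic function (an example credited to Irgens in \cite{PZ2}). In the plane no such difficulty arises.

\begin{theorem}[see \cite{Car} and {\cite[Section 21.9]{Con}}]\label{planar}
Let $D\subset\C$ be a domain, $U$ an open disc, and $a\in U\cap D$. The germs at $a$ of all square integrable holomorphic functions on $D$ extend holomorphically to $U$ if and only if $U\setminus D$ is polar.
\end{theorem}

In \cite{PZ2} Pflug and Zwonek settled the corresponding problem for Hartogs domains with a planar base and uniformly bounded fibres. This note gives a shorter and more elementary proof of their result. Theorem 1 will not be used.

\bigskip

We write $L_h^2(\Omega):=L^2(\Omega)\cap\mathcal O(\Omega)$. A domain $\Omega\subset\C^n$ is an \emph{$L_h^2$-domain of holomorphy} unless there are domains $\Omega_0,\Omega_1$ with $\emptyset\ne\Omega_0\subset\Omega\cap\Omega_1$ and $\Omega_1\not\subset\Omega$ such that every $F\in L_h^2(\Omega)$ agrees on $\Omega_0$ with some $\tilde F\in\mathcal O(\Omega_1)$.

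Throughout, $D\subset\C$ is a domain and $\rho$ is a subharmonic function on $D$. Put
\begin{gather*}
G:=\{(z,w)\in D\times\C:\ |w|<e^{-\rho(z)}\},\\
\mathcal S:=\{z\in\partial D:\ U\setminus D\text{ is polar for some neighborhood $U$ of $z$}\}.
\end{gather*}

\begin{theorem}[Pflug--Zwonek {\cite[Theorem 3]{PZ2}}]\label{main}
Let $\rho$ be bounded from below.

{\rm(a)} For $D\ne\C$, the domain $G$ is an $L_h^2$-domain of holomorphy if and only if
\begin{equation}\label{blow}
\limsup_{D\ni z\to z_0}\rho(z)=\infty\quad\text{for every }z_0\in\mathcal S.
\end{equation}

{\rm(b)} For $D=\C$, the domain $G$ is an $L_h^2$-domain of holomorphy if and only if $\rho$ is non-constant.
\end{theorem}

The proof in \cite{PZ2}, the only earlier one we know of, extends functions from the slices $w=\mathrm{const}$ by Ohsawa's version of the Ohsawa--Takegoshi theorem \cite{OT} for unbounded domains. This does not reach the places where $\rho$ is locally constant. They require a second argument, with an envelope of Hartogs radii, an auxiliary weight and thinness. Three kinds of boundary points are then treated separately. The extension theorem now has a very short derivation from H\"ormander's estimate \cite{Chen}, but that leaves the other steps in place.

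We use only the functions $f(z)w^{k-1}$, and we construct them directly from H\"ormander's estimate in one variable. The new step is Lemma \ref{key}, which works in the same way whether or not $\rho$ is locally constant. The use of these functions, and the idea of spending part of the Riesz mass of $\rho$ to gain decay at infinity (Lemma \ref{dbar}), are found in Jucha's work \cite{Juc} on the dimension of $L_h^2(G)$. Turning extendability into an inequality by Banach's theorem is a standard device, used for instance in \cite{PZ1}.

\bigskip

Let $\lambda$ denote area, let $\bar\partial:=\partial/\partial\bar z$ in the sense of distributions, and put
\[
\|f\|_k^2:=\int_D|f|^2e^{-2k\rho}\,d\lambda,\qquad k=1,2,\dots
\]
For a finite measure $\nu\ge0$ with compact support, put $p_\nu(z):=\int\log|z-\zeta|\,d\nu(\zeta)$. Besides the removability of polar sets, which is the ``if'' part of Theorem \ref{planar}, we quote the following textbook facts. For the last three see \cite[Chapter 3]{Ran}.

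\begin{itemize}
\item[(H)] (H\"ormander \cite[Theorem 4.4.2]{Hor}.) If $\varphi$ is subharmonic on $D$ and $g\in L^2(D,e^{-\varphi})$, then $\bar\partial u=g$ has a solution $u\in L^2_{\rm loc}(D)$ with
\[
\int_D|u|^2(1+|z|^2)^{-2}e^{-\varphi}\,d\lambda\le\int_D|g|^2e^{-\varphi}\,d\lambda .
\]
\item[(F)] (Frostman.) Every non-polar compact set carries a probability measure $\nu$ such that $p_\nu$ is locally bounded on $\C$.
\item[(R)] (Riesz.) If $\nu$ is the restriction of $\frac1{2\pi}\Delta\rho$ to a compact subset of $D$, then $\rho=p_\nu+\sigma$ with $\sigma$ subharmonic on $D$.
\item[(P)] Countable unions of Borel polar sets are polar. A relatively closed polar subset of a domain has zero area and does not disconnect it. A subharmonic function that is bounded from above on the complement of a closed polar set in $\C$ is constant.
\end{itemize}

We need two lemmas, both under the hypothesis
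\begin{equation}\tag{$*$}\label{star}
\text{$\rho$ is bounded from below, and $\rho$ is non-constant or $\C\setminus D$ is non-polar.}
\end{equation}

\begin{lemma}\label{dbar}
Assume \eqref{star}. There are constants $C$ and $k_0$ such that, for every $k\ge k_0$ and every bounded measurable $g$ with compact support in $D$, the equation $\bar\partial u=g$ has a solution with
\[
\|(1+|z|)u\|_k\le C\,\|(1+|z|)^3g\|_k .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{dbar}]
We first find a compactly supported measure $\nu\ne0$ such that $p_\nu$ is locally bounded on $\C$ and $\rho-p_\nu$ is subharmonic on $D$. If $\C\setminus D$ is non-polar, apply (F) to a non-polar compact subset of it. Otherwise $\rho$ is not harmonic, by (P) applied to $-\rho$. In that case let $\nu$ be the restriction of $\frac1{2\pi}\Delta\rho$ to a closed disc $B\subset D$ of positive mass. By (R), the subharmonic function $p_\nu=\rho-\sigma$ is bounded from below near $B$. It is continuous off $B$, so it is locally bounded.

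Put $t:=6/\nu(\C)$. Since $tp_\nu(z)=6\log|z|+o(1)$ at infinity, $e^{tp_\nu}$ is comparable to $(1+|z|)^6$ on $\C$. For $2k\ge t$ the function
\[
\varphi:=2k\rho-tp_\nu=(2k-t)\rho+t(\rho-p_\nu)
\]
is subharmonic, and $e^{-\varphi}$ is comparable to $(1+|z|)^6e^{-2k\rho}$ with constants independent of $k$. Now apply (H).
\end{proof}

\begin{lemma}\label{key}
Assume \eqref{star}. Let $V\subset D$ be open and let $z_0\in V$. There is a constant $C$ such that for every $k\ge k_0$ some $f\in\mathcal O(D)$ satisfies
\[
\sup_V|f|\ge1,\qquad \|f\|_k\le Ce^{-k\rho(z_0)}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{key}]
Choose $r>0$ with $\{|z-z_0|\le 2r\}\subset V$, and put
\[
\Gamma:=\{|z-z_0|=2r\},\qquad E:=\{z:\ |z-z_0|<r,\ \rho(z)\ge\rho(z_0)\}.
\]
The sub-mean value inequality gives $\lambda(E)>0$.

Let $u$ be the solution of $\bar\partial u=\mathbf 1_E$ provided by Lemma \ref{dbar}. It differs from $\frac1\pi\int_E\frac{d\lambda(\zeta)}{z-\zeta}$ by a function holomorphic on $D$. Hence $u$ is holomorphic near $\Gamma$, and $\int_\Gamma u\,dz=2i\lambda(E)$. So there is a point $a\in\Gamma$, depending on $k$, with
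\[
|u(a)|\ge\delta:=\frac{\lambda(E)}{2\pi r}.
\]
Now let $v$ be the solution of $\bar\partial v=\mathbf 1_E/(z-a)$ provided by the same lemma, and put
\[
f:=\delta^{-1}\bigl(u-(z-a)v\bigr).
\]
Then $\bar\partial f=0$, so $f\in\mathcal O(D)$. Since $v$ is holomorphic near $a$, we have $|f(a)|=|u(a)|/\delta\ge1$.

The right-hand sides of both equations are bounded by $\max(1,1/r)$ and vanish off the bounded set $E$, on which $e^{-k\rho}\le e^{-k\rho(z_0)}$. Thus
\[
\|(1+|z|)u\|_k+\|(1+|z|)v\|_k\le C'e^{-k\rho(z_0)}
\]
with $C'$ independent of $k$ and $a$. As $|z-a|\le(1+|z_0|+2r)(1+|z|)$, the bound for $\|f\|_k$ follows.
\end{proof}

\begin{remark}
For bounded $D$, and with $|f(z_0)|$ in place of $\sup_V|f|$, Lemma \ref{key} is the consequence of the Ohsawa--Takegoshi theorem behind Demailly's approximation theorem \cite{Dem}. The usual way to obtain such an estimate from (H) is to correct a cut-off function. That calls for control of $\rho$ from below on a whole annulus; compare \cite{HI}, where a regularity assumption is imposed on the weight. Above, the data of both equations live on $E$, where the needed bound holds by definition. The price is that the point $a$ moves with $k$, which will do no harm.
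\end{remark}

For completeness we also recall the classical Cauchy transform argument for the planar case.

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{planar}]
Suppose that $U\setminus D$ is non-polar. By (P) it has at least two points in no neighborhood of which it is polar. Hence there are disjoint closed discs $B_1,B_2\subset U\setminus\{a\}$ with $B_j\setminus D$ non-polar. Let $\nu_j$ be a measure on $B_j\setminus D$ as in (F), and put
\[
f(z):=2\frac{\partial}{\partial z}(p_{\nu_1}-p_{\nu_2})(z)=\int\frac{d(\nu_1-\nu_2)(\zeta)}{z-\zeta}.
\]
A locally bounded subharmonic function $p$ has locally square integrable gradient (add a constant so that locally $p\ge0$, regularize, and use $2|\nabla p|^2\le\Delta(p^2)$). Moreover, $f(z)=O(|z|^{-2})$ at infinity. So $f\in L_h^2(D)$. An extension to $U$ of the germ of $f$ at $a$ would agree with $f$ on the connected set $U\setminus(B_1\cup B_2)$. This is impossible, because the integral of $f$ over a circle slightly larger than $\partial B_1$ equals $2\pi i$.
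\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Sufficiency.} In both (a) and (b) the stated condition implies \eqref{blow} and \eqref{star}. Indeed, in (b) we have $\mathcal S=\emptyset$. In (a), if $\C\setminus D$ is polar, then $\mathcal S=\partial D\ne\emptyset$, and \eqref{blow} makes $\rho$ non-constant.

Suppose that every $F\in L_h^2(G)$ extends from $\Omega_0$ to a function $\tilde F\in\mathcal O(\Omega_1)$, with $\Omega_0,\Omega_1$ as in the definition. Let $W$ be the component of $G\cap\Omega_1$ containing $\Omega_0$, so that $\tilde F=F$ on $W$. Since $\Omega_1$ is connected and $\Omega_1\not\subset G$, there is a point $(z_0,w_0)\in\Omega_1\cap\partial W$, and this point is not in $G$. Choose a bidisc $Q=Q_1\times Q_2\Subset\Omega_1$ centered at it, and a point $(a,b)\in Q\cap W$. By the identity theorem the map $L_h^2(G)\ni F\mapsto\tilde F|_Q\in H^\infty(Q)$ is linear and has closed graph. Hence, for some constant $A$,
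\begin{equation}\label{graph}
\sup_Q|\tilde F|\le A\,\|F\|_{L^2(G)},\qquad F\in L_h^2(G).
\end{equation}

If $f\in L_h^2(D)$, then $F(z,w):=f(z)$ lies in $L_h^2(G)$, because $\rho$ is bounded from below. The function $\tilde F(\cdot,b)$ extends the germ of $f$ at $a$ to $Q_1$. By Theorem \ref{planar} the set $Q_1\setminus D$ is polar. In particular, $V:=Q_1\cap D$ is connected.

Now let $f\in\mathcal O(D)$ with $\|f\|_k<\infty$, and put $F(z,w):=f(z)w^{k-1}$. Then $\|F\|^2_{L^2(G)}=\frac\pi k\|f\|_k^2$. By the identity theorem, $\tilde F(z,w)=f(z)w^{k-1}$ on all of $V\times Q_2$. With $R:=\sup_{Q_2}|w|>|w_0|$, inequality \eqref{graph} yields
\[
R^{k-1}\sup_V|f|\le A\sqrt\pi\,\|f\|_k .
\]
Fix $z\in V$ and insert the functions given by Lemma \ref{key} for this point. We get $R^{k-1}\le A\sqrt\pi\,Ce^{-k\rho(z)}$ for all large $k$. Taking $k$th roots and letting $k\to\infty$, we obtain
\begin{equation}\label{bound}
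R\le e^{-\rho(z)},\qquad z\in Q_1\cap D.
\end{equation}
If $z_0\in D$, then \eqref{bound} gives $(z_0,w_0)\in G$, which is false. So $z_0\in\partial D$, and then $z_0\in\mathcal S$, since $Q_1\setminus D$ is polar. But now \eqref{bound} contradicts \eqref{blow}.

\medskip

\emph{Necessity.} If $D=\C$ and $\rho$ is constant, then $G$ is the product of $\C$ and a disc. So $L_h^2(G)=\{0\}$, and we may take $\Omega_0=G$, $\Omega_1=\C^2$.

If \eqref{blow} fails at $z_0\in\mathcal S$, choose an open disc $U\ni z_0$ and $r>0$ such that $U\setminus D$ is polar and $\Omega_0:=(U\cap D)\times r\D\subset G$. On $\Omega_0$ every $F\in L_h^2(G)$ is the sum of an orthogonal series $\sum_j f_j(z)w^j$ with $f_j\in L_h^2(U\cap D)$. By Theorem \ref{planar}, applied to the domain $U\cap D$, each $f_j$ extends holomorphically to $U$. Its norm is unchanged, since $\lambda(U\setminus D)=0$. Hence the series converges in $L_h^2(\Omega_1)$, where $\Omega_1:=U\times r\D$. As $(z_0,0)\in\Omega_1\setminus G$, the domain $G$ is not an $L_h^2$-domain of holomorphy.
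\end{proof}

\begin{remark}
The lower bound on $\rho$ served to construct the measure $\nu$ in Lemma \ref{dbar} and to regard $L_h^2(D)$ as a subspace of $L_h^2(G)$. The problem of treating weights with no lower bound, raised in \cite{PZ2}, is not addressed here.
\end{remark}

\end{document}
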